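\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fhi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bT}{\bar\Theta}
\newcommand{\ov}[1]{\overline{#1}}

\title{Uniqueness and non-uniqueness of weak solutions\\ for a thermodynamically consistent phase-field model}
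\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Fr\'emond's phase-field model with Fourier's law in the class of weak solutions of Lasarzik, Rocca and Schimperna, which are defined through an entropy inequality and a total energy inequality. In two dimensions the problem is globally well posed for all data of finite energy and entropy: the weak solution is unique, conserves energy and is smooth for positive times. In three dimensions we show that uniqueness fails in two situations. For linear latent heat, a square integrable microscopic force produces a continuum of solutions from constant initial data. For a nonlinear latent heat whose derivative vanishes at a pure phase, a continuum of solutions exists without any force. All these solutions are smooth for positive times and satisfy the energy and entropy balances with equality.
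\end{abstract}

\tableofcontents

\section{Introduction}

We investigate the uniqueness of solutions to the system
\begin{subequations}\label{eq}
\begin{align}
\theta_t+\ell(\fhi)\theta\fhi_t-\kappa\Delta\theta&=|\fhi_t|^2&&\text{in }Q_T:=\Omega\times(0,T),\label{eq1}\\
\fhi_t-\Delta\fhi+F'(\fhi)&=\ell(\fhi)\theta+a&&\text{in }Q_T,\label{eq2}\\
\partial_n\theta=\partial_n\fhi&=0&&\text{on }\partial\Omega\times(0,T),\\
\theta(0)=\theta_0,\quad\fhi(0)&=\fhi_0&&\text{in }\Omega,
\end{align}
\end{subequations}
in a smooth bounded connected domain $\Omega\subset\R^d$, $d\in\{2,3\}$. The unknowns are the absolute temperature $\theta$ and the order parameter $\fhi$. The conductivity $\kappa>0$ is constant, $F$ is a potential such as $(r^2-1)^2$, $\ell=\lambda'$ is the derivative of the latent heat function, and $a$ is an external microscopic force. The choice $\ell\equiv1$, $a=0$ gives the system studied by \textsc{Lasarzik}, \textsc{Rocca} and \textsc{Schimperna}~\cite{LRS}. Nonlinear functions $\lambda$ are common in models of solidification, see for instance~\cite{BCJV}.

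In the theory of \textsc{Fr\'emond}~\cite{Fremond}, system \eqref{eq} comes from the free energy
\[
\theta(1-\log\theta)-\theta\lambda(\fhi)+F(\fhi)+\tfrac12|\nabla\fhi|^2 .
\]
The internal energy is $e=\theta+F(\fhi)+\frac12|\nabla\fhi|^2$, and smooth solutions obey the two laws of Thermodynamics in the form
\begin{align}
e_t-\kappa\Delta\theta-\dive(\fhi_t\nabla\fhi)&=a\fhi_t,\label{first}\\
(\log\theta+\lambda(\fhi))_t-\kappa\Delta\log\theta&=\kappa|\nabla\log\theta|^2+|\fhi_t|^2/\theta.\label{second}
\end{align}
The bounds provided by these laws make neither $|\fhi_t|^2$ nor $\fhi_t\nabla\fhi$ integrable. A weak solution is therefore only asked to satisfy \eqref{eq2}, an inequality in \eqref{second}, and an inequality for the total energy $E=\int_\Omega e$.

The analysis of phase transitions with microscopic movements began with~\cite{BFL}. Global solutions of the full model were found in one dimension in~\cite{LS}. In higher dimensions, formulations based on the entropy inequality were used in~\cite{FPR,RR} for conductivities growing like a power of $\theta$. The case of constant conductivity was treated in~\cite{LRS}, which is our starting point. That paper constructs global weak solutions and local strong solutions, and shows that the two agree as long as the strong solution exists. It leaves open the uniqueness of weak solutions and global well-posedness, both for $d=2$ and for $d=3$. Recent large-data results on related systems also concern generalized solutions: see~\cite{BF} for existence and weak-strong uniqueness in a non-isothermal phase-field system, and~\cite{Winkler} for existence in thermoviscoelasticity.

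We show that the answer depends on the dimension. For $d=2$ and $a=0$, every datum of finite energy and entropy generates exactly one weak solution, and this solution is smooth for all $t>0$. For $d=3$ the two laws do not determine the evolution, even if they hold with equality. We prove this for $\ell\equiv1$ with a force $a\in L^2(Q_T)$, and for $a=0$ with a nonlinear $\lambda$ such as $\lambda(r)=r-r^3/3$ on $[-2,2]$. The case $d=3$, $\ell\equiv1$, $a=0$ is not settled here.

The proofs rest on three observations.
\begin{itemize}
\item[-] In the plane, a weak solution cannot lose energy at infinite temperature. We truncate $\theta$ at a level $k$ and bound the energy flux through that level by a small multiple of the dissipation at nearby levels. This gives \eqref{first} and $\theta\in L^{2,\infty}$, which suffice for uniqueness. The argument uses renormalization as in~\cite{BM}, and the flux estimate is analogous to the one across frequencies in~\cite{CCFS}. The last step follows the uniqueness proofs for the \textsc{Navier--Stokes} equations in critical spaces~\cite{FLT,Meyer}.
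\item[-] For a suitable $\beta>0$, the quantity $\int_\Omega\theta/(1+\beta(T-t)\theta)$ is nondecreasing. Its production rate is scale invariant in the plane and excludes a singularity at time $T$.
\item[-] At high temperature one may have $\fhi_t\approx\theta$, and then perturbations behave like waves of speed $\sqrt\theta$. We use the force to trap these waves and to amplify one mode by parametric resonance, periodically in $\log t$. The passage from an instability in similarity variables to non-uniqueness is due to \textsc{Jia} and \textsc{\v Sver\'ak}~\cite{JS}, and was carried out with a force in~\cite{Vishik,ABC}. Our unforced example is closer to the results of~\cite{HW,GHLL} on semilinear heat equations.
\end{itemize}

Section~\ref{sec:main} contains the assumptions and the statements. In Section~\ref{sec:balance} we derive the local energy balance for planar weak solutions, and in Section~\ref{sec:2d} we prove well-posedness in two dimensions. Section~\ref{sec:3d} contains the three-dimensional constructions.

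\section{Assumptions and main results}\label{sec:main}

The following conditions are assumed throughout.

\begin{hypothesis}\label{hypo}
(A) The potential $F\in C^\infty(\R)$ satisfies $F(r)\ge c|r|-C$ and $|F''(r)|\le Ce^{C|r|}$ for some $c,C>0$.

\smallskip\noindent
(B) The function $\lambda\in C^\infty(\R)$ is such that $\ell=\lambda'$ and $\ell'$ are bounded. We set $L=\sup|\ell|$.

\smallskip\noindent
(C) The data satisfy $\theta_0>0$ a.e., $\fhi_0\in H^1(\Omega)$ and $\theta_0,\log\theta_0,F(\fhi_0)\in L^1(\Omega)$. Their internal energy is denoted by $e_0$, and $E_0=\int_\Omega e_0$.
\end{hypothesis}

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{eq} on $(0,T)$ is a pair $(\theta,\fhi)$ with $\theta>0$ a.e.\ and
\begin{gather*}
\theta,\,F(\fhi)\in L^\infty(0,T;L^1(\Omega)),\qquad \log\theta\in L^2(0,T;H^1(\Omega)),\\
\fhi\in L^\infty(0,T;H^1(\Omega))\cap W^{1,1}(0,T;L^1(\Omega)),\qquad
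|\fhi_t|^2/\theta,\ F'(\fhi),\ a\fhi_t\in L^1(Q_T),
\end{gather*}
which has the following properties. Equation \eqref{eq2} holds weakly with the \textsc{Neumann} condition and $\fhi(0)=\fhi_0$. For all nonnegative $\zeta\in C^1_c(\ov\Omega\times[0,T))$,
\begin{multline}\label{entropy}
\int_\Omega(\log\theta_0+\lambda(\fhi_0))\zeta(0)+\iint_{Q_T}\Big(\kappa|\nabla\log\theta|^2+\frac{|\fhi_t|^2}{\theta}\Big)\zeta\\
\le\iint_{Q_T}\kappa\nabla\log\theta\cdot\nabla\zeta-(\log\theta+\lambda(\fhi))\zeta_t .
\end{multline}
Finally,
\begin{equation}\label{energy}
E(t)\le E_0+\iint_{Q_t}a\fhi_t\qquad\text{for a.e. }t\in(0,T).
\end{equation}
\end{definition}

For $\ell\equiv1$ and $a=0$, every weak solution in the sense of~\cite{LRS} satisfies this definition. Our first result concerns the plane.

\begin{theorem}\label{thm:2d}
Let $d=2$ and $a=0$. For every $T>0$, problem \eqref{eq} has exactly one weak solution on $(0,T)$. It extends to a smooth solution on $\ov\Omega\times(0,\infty)$ with $\theta>0$ and $E(t)=E_0$ for all $t>0$. If a sequence of data converges to $(\theta_0,\fhi_0)$ in $L^1(\Omega)\times H^1(\Omega)$, then the solutions converge with all their derivatives, locally uniformly on $\ov\Omega\times(0,\infty)$.
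\end{theorem}

\begin{remark}
There is no restriction on the size of the data or of the coefficients. Unlike in~\cite{LRS}, $\fhi_0$ need not be bounded from below and $F$ may grow exponentially.
\end{remark}

In three dimensions uniqueness fails in a much smaller class. We call a weak solution \emph{exact} if it is smooth on $\ov\Omega\times(0,T]$, satisfies
\[
\inf\theta>0,\qquad\fhi\in L^\infty(Q_T),\qquad\theta,\ \fhi_t,\ D^2\fhi\in L^2(Q_T),
\]
and fulfills \eqref{entropy} and \eqref{energy} with equality.

\begin{theorem}\label{thm:forced}
Let $d=3$ and $\ell\equiv1$, and let $\theta_0>0$ and $\fhi_0$ be constants. There are $T>0$ and a force $a\in C^\infty(\ov\Omega\times(0,T])$ with
\begin{equation}\label{force}
\sup_{0<t\le T}\big(t\|a(t)\|_{L^\infty(\Omega)}+t^{1/4}\|a(t)\|_{L^2(\Omega)}\big)<\infty,
\end{equation}
in particular $a\in L^2(Q_T)$, for which \eqref{eq} has a continuum of distinct exact solutions.
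\end{theorem}

No heat is added or removed in this example: equation \eqref{eq1} and the entropy balance are those of the unforced model. The next result shows that Theorem~\ref{thm:2d}, as stated, is false for $d=3$.

\begin{theorem}\label{thm:free}
Let $d=3$, $a=0$ and $x_0\in\Omega$. Assume that $\ell(\fhi_*)=F'(\fhi_*)=0$ and $\ell'(\fhi_*)>0$ for some $\fhi_*\in\R$. For every sufficiently large $B$ there is $T>0$ such that \eqref{eq}, with
\[
\theta_0=B|x-x_0|^{-2},\qquad\fhi_0\equiv\fhi_*,
\]
has a continuum of distinct exact solutions.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:free} applies to $F(r)=(r^2-1)^2$, $\ell(r)=1-r^2$ on $[-2,2]$, and $\fhi_*=-1$. One solution stays in the pure phase, while the others leave it at the hot spot. Neither example conflicts with weak-strong uniqueness, since the force or the temperature is singular at one point at time zero.
\end{remark}

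\section{Energy balance for weak solutions in the plane}\label{sec:balance}

In this section and the next, $d=2$ and $a=0$. We write $u=\fhi_t$ and abbreviate $\ell(\fhi)$ to $\ell$.

\subsection{Linear estimates}

Let $\|\cdot\|_p$ and $[\,\cdot\,]_p$ be the norms of $L^p(Q_\tau)$ and of the weak space $L^{p,\infty}(Q_\tau)$. The closure of the bounded functions in the latter is denoted by $L^{p,\infty}_0$. It consists of the $f$ with $k^p|\{|f|>k\}|\to0$ as $k\to\infty$, and such functions have small norm on short time intervals.

Let $P_t$ be the \textsc{Neumann} heat semigroup and $G_\nu f(t)=\int_0^tP_{\nu(t-r)}f(r)\,dr$. Maximal regularity and the parabolic embeddings~\cite{DHP,LSU} give
\begin{equation}\label{lin1}
\begin{gathered}
\|\partial_tG_\nu f\|_p+\|D^2G_\nu f\|_p\le C\|f\|_p\quad(1<p<\infty),\\
\|\nabla G_\nu f\|_{\frac{4p}{4-p}}\le C\|f\|_p\quad(1<p<4),\qquad
\|G_\nu f\|_{\frac{2p}{2-p}}\le C\|f\|_p\quad(1<p<2),
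\end{gathered}
\end{equation}
with constants that are uniform for bounded $\tau$. By real interpolation, the same bounds hold in the weak spaces. Moreover,
\begin{equation}\label{lin2}
\|\partial_tP_t\fhi_0\|_2+\|\nabla P_t\fhi_0\|_4+\|P_t\fhi_0\|_6\le C\|\fhi_0\|_{H^1(\Omega)},\qquad[P_{\kappa t}e_0]_2\le C\|e_0\|_{L^1(\Omega)} .
\end{equation}
By density, the left-hand sides tend to zero with $\tau$, uniformly on compact sets of data.

By a \emph{test function} we mean $\zeta\in C^2(\ov{Q_\tau})$ with $\partial_n\zeta=0$ and $\zeta(\tau)=0$. Suppose that integrable functions $y,W,J$ satisfy $\iint(y+W)\zeta_t+\kappa y\Delta\zeta-J\cdot\nabla\zeta=0$ for all test functions. Duality with \eqref{lin1} and interpolation then yield
\begin{equation}\label{lin3}
[y]_p\le C\big([W]_p+[J]_{\frac{4p}{4+p}}\big)\qquad(4/3<p<\infty).
\end{equation}
Finally, by \textsc{Trudinger}'s inequality, a bound for $\fhi(t)$ in $H^1(\Omega)$ controls $e^{C|\fhi(t)|}$, $F(\fhi(t))$ and $F'(\fhi(t))$ in every $L^p(\Omega)$, $p<\infty$.

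\begin{definition}
A \emph{balanced solution} on $(0,\tau)$ is a pair $\theta\in L^{2,\infty}_0(Q_\tau)$, $\fhi\in L^\infty(0,\tau;H^1(\Omega))$ such that
\begin{equation}\label{duhamel}
\fhi=P_t\fhi_0+G_1(\ell\theta-F'(\fhi))
\end{equation}
and, for all test functions,
\begin{equation}\label{balance}
\mathcal M(\zeta):=-\int_\Omega e_0\zeta(0)-\iint_{Q_\tau}\big(e\zeta_t+\kappa\theta\Delta\zeta-u\nabla\fhi\cdot\nabla\zeta\big)=0 .
\end{equation}
\end{definition}

The integrals make sense because \eqref{duhamel} gives $u\in L_0^{2,\infty}$ and $\nabla\fhi\in L^{4,\infty}_0$. No sign is imposed on $\theta$. The rest of this section proves the following statement.

\begin{proposition}\label{prop:balanced}
Every weak solution is a balanced solution on some interval $(0,\tau)$.
\end{proposition}

Formula \eqref{duhamel} holds for every weak solution, by uniqueness for the heat equation with integrable right-hand side.

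\subsection{Renormalized entropy inequality}

The function $w=\log\theta$ satisfies $w_t-\kappa\Delta w\ge f:=\kappa|\nabla w|^2+u^2/\theta-\ell u\in L^1(Q_T)$. Test this inequality with the kernel of $P_\delta$ and put $w_\delta=P_\delta w$. For every $x$, the function $w_\delta(x,\cdot)$ has locally bounded variation, with
\[
\partial_tw_\delta\ge\kappa\Delta w_\delta+P_\delta f,\qquad w_\delta(0+)\ge P_\delta\log\theta_0 .
\]
Let $S\in C^2(\R)$ be nondecreasing with $S'$ and $S''$ bounded. The chain rule gives $\partial_tS(w_\delta)\ge S'(w_\delta)(\kappa\Delta w_\delta+P_\delta f)$. Since $w_\delta\to w$ in $L^2(0,T;H^1(\Omega))$, we obtain in the limit
\[
\partial_tS(w)-\kappa\Delta S(w)\ge S'(w)f-\kappa S''(w)|\nabla w|^2 .
\]
Below, $j$ and $k$ run over the powers of two. We choose $S(w)=H_k(e^w)$, where
\[
H_k(\theta)=\frac{k\theta}{k+\theta},\qquad h_k=H_k'(\theta)=\frac{k^2}{(k+\theta)^2},\qquad d_k=\frac{2k^2\theta^2}{(k+\theta)^3}|\nabla\log\theta|^2 .
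\]
The result is
\begin{equation}\label{renorm}
\partial_tH_k(\theta)-\kappa\Delta H_k(\theta)\ge\kappa d_k+h_k(u^2-\ell\theta u),
\end{equation}
in the same weak sense as \eqref{entropy}, with initial value $H_k(\theta_0)$. In particular, for a.e.\ $\tau$ and all $k$,
\begin{equation}\label{renorm2}
\iint_{Q_\tau}\kappa d_k+h_k(u^2-\ell\theta u)\le\int_\Omega H_k(\theta(\tau))-\int_\Omega H_k(\theta_0).
\end{equation}

\subsection{Estimates on the level sets of the temperature}

We fix a small $\eps>0$. The constants denoted by $C$ in this subsection depend only on $\Omega$, $\kappa$ and $L$, and so does the smallness required of $\eps$.

\smallskip
\textbf{Claim 1: There are $N$ and $\tau_0\le1$ such that $k|\{\theta(t)>k\}|\le\eps$ for $k\ge N$ and a.e.\ $t<\tau_0$.}
As $t\to0$ we have $\fhi(t)\rightharpoonup\fhi_0$ in $H^1(\Omega)$. Lower semicontinuity and \eqref{energy} give $\limsup\int_\Omega\theta(t)\le\int_\Omega\theta_0$, where a null set of times is omitted. Since $h_k\theta\le k$ and $u\in L^1$, inequality \eqref{renorm2} gives $\liminf\int_\Omega H_k(\theta(t))\ge\int_\Omega H_k(\theta_0)$. Now $\theta-H_k(\theta)=\theta^2/(k+\theta)$, and hence
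\[
\limsup_{t\to0}\int_{\{\theta(t)>k\}}\theta(t)\le2\int_\Omega\frac{\theta_0^2}{k+\theta_0}.
\]
The right-hand side is less than $\eps$ for a large $k=N$, which proves the claim.

\smallskip
We may assume that $\eps/N\le|\Omega|/2$ and that \eqref{renorm2} holds at $\tau_0$. For $\tau\le\tau_0$ put
\[
m(k)=k^2\,|Q_\tau\cap\{\theta>2k\}| .
\]
For $k\ge N$, the function $g=\min\{(\theta(t)-k)_+,k\}$ vanishes on half of $\Omega$ and satisfies $|\nabla g|^2\le Ckd_k$. The \textsc{Sobolev--Poincar\'e} inequality gives
\[
\int_\Omega g^2\le C\Big(\int_\Omega|\nabla g|\Big)^2\le Ck\,|\{\theta(t)>k\}|\int_\Omega d_k .
\]
Therefore
\begin{equation}\label{level}
m(k)\le C\eps\iint_{Q_\tau}d_k\qquad(k\ge N).
\end{equation}

\textbf{Claim 2: $m(k)=O(k^{1/4})$.}
We have $h_k(u^2-\ell\theta u)\ge-\frac14L^2\min\{\theta^2,k^2\}$. Thus \eqref{renorm2} and \eqref{level} at $\tau=\tau_0$ imply
\[
m(k)\le C'+C\eps\sum_{j\ge N}\min\{1,k^2/j^2\}\,m(j),
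\]
with $C'$ independent of $k$. Since $\theta\in L^1$, the number $M_K=\sup_{k\ge N}m(k)/(k^{1/4}+k/K)$ is finite for each $K>0$. Summing the geometric series, we find $M_K\le C'+C\eps M_K$. Hence $M_K\le2C'$, and we let $K\to\infty$. In particular, $\theta\in L^p(Q_{\tau_0})$ for $p<7/4$.

\smallskip
\textbf{Claim 3: $m(k)\to0$ for a.e.\ $\tau<\tau_0$.}
We compare $\fhi$ with the phase generated by the truncated temperature:
\[
\fhi^k=P_t\fhi_0+G_1(\ell\theta h_k-F'(\fhi)),\qquad u^k=\fhi^k_t,\qquad r^k=u-u^k .
\]
Then $u^k,D^2\fhi^k\in L^2$ and $\fhi-\fhi^k=G_1(\ell\theta(1-h_k))$. From $1-h_k\le\min\{1,2\theta/k\}\le2(\theta/k)^{1/50}$ and $\theta\in L^{17/10}$ we get
\begin{equation}\label{approx}
\|r^k\|_{5/3}+\|\nabla\fhi-\nabla\fhi^k\|_{20/7}=O(k^{-1/50}).
\end{equation}
This bound is summable in $k$. We may thus fix $\tau$ such that $\nabla\fhi^k(\tau)\to\nabla\fhi(\tau)$ in $L^2(\Omega)$ and such that \eqref{energy} and \eqref{renorm2} hold at $\tau$.

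Let $b=u^k1_{\{|u^k|\le k\}}$. Since $u^2\ge2ub-b^2=b^2+2br^k$, we have
\begin{equation}\label{flux}
h_k(u^2-\ell\theta u)\ge u^k(u^k-\ell\theta h_k)-R_k,
\end{equation}
where
\[
R_k=(u^k)^21_{\{|u^k|>k\}}+(1-h_k)b^2+(2|b|+L\theta h_k)|r^k| .
\]
Set $\Gamma_k(z)=\min\{|z|^3/k,z^2\}$. By \textsc{Young}'s inequality,
\[
R_k\le C\big(\Gamma_k(u^k)+k^2(1-h_k)^3+k^{-1}(\theta h_k)^3+k^{1/2}|r^k|^{3/2}\big).
\]
Write $u^k=z+\partial_tG_1(\ell\theta h_k)$, where $z\in L^2$ does not depend on $k$. We have $\Gamma_k(z+v)\le8\Gamma_k(z)+8|v|^3/k$, and $\iint\Gamma_k(z)\to0$ by dominated convergence. Maximal regularity in $L^3$ for $u^k-z$ and in $L^{3/2}$ for $r^k$ now gives
\begin{equation}\label{rest}
\begin{split}
\iint_{Q_\tau}R_k&\le o(1)+C\iint_{Q_\tau}\min\{\theta^3/k,\,k^{1/2}\theta^{3/2}\}\\
&\le o(1)+C\sum_{j\ge N}\min\{j/k,(k/j)^{1/2}\}\,m(j).
\end{split}
\end{equation}
The equation for $\fhi^k$ shows that the main term in \eqref{flux} is
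\begin{equation}\label{mainterm}
u^k(u^k-\ell\theta h_k)=\dive(u^k\nabla\fhi^k)-\tfrac12\partial_t|\nabla\fhi^k|^2-F'(\fhi)u^k .
\end{equation}
By \eqref{approx} and the chain rule, $\iint F'(\fhi)u^k\to\int_\Omega F(\fhi(\tau))-F(\fhi_0)$. Inserting \eqref{flux} into \eqref{renorm2}, we conclude that
\[
\kappa\iint_{Q_\tau}d_k\le E(\tau)-E_0+o(1)+\iint_{Q_\tau}R_k .
\]
Together with \eqref{energy}, \eqref{level} and \eqref{rest}, this gives
\[
m(k)\le o(1)+C\eps\sum_{j\ge N}\min\{j/k,(k/j)^{1/2}\}\,m(j).
\]
By Claim 2 we can repeat the absorption argument with the weight $1+k^{1/4}/K$, so $m$ is bounded. Then $\limsup m\le C\eps\limsup m$, and the claim follows.

\smallskip
\textbf{Claim 4: Identity \eqref{balance} holds.}
Claim 3 means that $\theta\in L^{2,\infty}_0(Q_\tau)$, and by \eqref{rest} it implies $R_k\to0$ in $L^1$. Insert \eqref{flux} and \eqref{mainterm} into \eqref{renorm}, drop $d_k$, and let $k\to\infty$. The fluxes $u^k\nabla\fhi^k$ converge in $L^1$ by \eqref{approx}, because $\frac35+\frac7{20}<1$. Hence $\mathcal M(\zeta)\ge0$ whenever $\zeta\ge0$. On the other hand,
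\[
\mathcal M(\tau-t)=\int_0^\tau(E(t)-E_0)\,dt\le0 .
\]
Every test function is bounded in modulus by a multiple of $\tau-t$, so $\mathcal M=0$. This proves Proposition~\ref{prop:balanced}.

\section{Well-posedness in two dimensions}\label{sec:2d}

\subsection{Stability of balanced solutions}

\begin{proposition}\label{prop:stab}
Balanced solutions with the same data coincide. Moreover, let a compact set of data in $L^1(\Omega)\times H^1(\Omega)$ and a bound for $\fhi$ in $L^\infty(H^1)$ be given. For $\tau$ small, the corresponding balanced solutions have $[\theta]_2\le1$, and any two of them satisfy
\begin{equation}\label{stab}
[\theta_1-\theta_2]_{3/2}+[u_1-u_2]_{3/2}\le C\big(\|e_{0,1}-e_{0,2}\|_{L^1(\Omega)}+\|\fhi_{0,1}-\fhi_{0,2}\|_{H^1(\Omega)}\big).
\end{equation}
\end{proposition}

\begin{proof}
We mark differences with a hat and set
\begin{gather*}
X=[\hat\theta]_{3/2},\qquad Y=[\hat u]_{3/2}+[\nabla\hat\fhi]_{12/5}+[\hat\fhi]_6,\\
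\varsigma=\sum_{i=1,2}\big([\theta_i]_2+[u_i]_2+[\nabla\fhi_i]_4+\|e^{C|\fhi_i|}\|_2\big).
\end{gather*}
Apply \eqref{lin3} to $y=\hat\theta-P_{\kappa t}\hat e_0$, $W=\hat e-\hat\theta$ and $J=\hat u\nabla\fhi_1+u_2\nabla\hat\fhi$. \textsc{H\"older}'s inequality in weak spaces gives $[W]_{3/2}+[J]_{12/11}\le C\varsigma Y$. Using also \eqref{lin1}, \eqref{lin2} and \eqref{duhamel}, we obtain
\[
X\le C\|\hat e_0\|_{L^1(\Omega)}+C\varsigma Y,\qquad Y\le C\|\hat\fhi_0\|_{H^1(\Omega)}+CX+C\varsigma Y .
\]
This gives \eqref{stab} if $\varsigma$ is small. If the solutions have the same data and agree up to a time $t_1\ge0$, the norms in $\varsigma$ need only be taken over $(t_1,\tau)$. They are small for $\tau$ near $t_1$, and uniqueness follows.

For a single solution, \eqref{lin3} with $p=2$ gives $[\theta]_2\le\delta+C(\delta+[\theta]_2)^2$. Here $\delta$ collects the terms coming from the data and from $F$, and tends to zero with $\tau$, uniformly under our assumptions. The norm $[\theta]_2$ is continuous in $\tau$ and vanishes at $\tau=0$. Hence $[\theta]_2\le2\delta$ for small $\tau$, and $\varsigma$ is uniformly small.
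\end{proof}

\subsection{Global smooth solutions}

The $L^p$--$L^q$ bounds for $P_t$ give, for $\tau\le1$ and $q\in\{3/2,2\}$,
\begin{equation}\label{sub}
\begin{gathered}
\|G_\nu f\|_{5/2}\le C\tau^{1/5}\|f\|_{5/4},\qquad\|G_\nu f\|_\infty\le C\tau^{1/5}\|f\|_{5/2},\\
\tau^{1/5}\|P_{\nu t}g\|_{5/2}\le C\tau^{1-1/q}\|g\|_{L^q(\Omega)} .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:local}
Let $\theta_0\in L^{3/2}(\Omega)$ and $\fhi_0\in W^{2,3/2}(\Omega)$ with $\partial_n\fhi_0=0$. There is a local balanced solution with $\theta,u\in L^{5/2}(Q_\tau)$. It is smooth for $t>0$, and there it depends continuously on the data, together with all derivatives.
\end{proposition}

\begin{proof}
Map $(\theta,\fhi)$ to
\[
\tilde\fhi=P_t\fhi_0+G_1(\ell(\fhi)\theta-F'(\fhi)),\qquad\tilde\theta=P_{\kappa t}\theta_0+G_\kappa(\tilde\fhi_t^2-\ell(\fhi)\theta\tilde\fhi_t).
\]
By \eqref{lin1} and \eqref{sub}, this is a contraction of the set $\{\|\theta\|_{5/2}\le1,\ \|\fhi\|_\infty\le\|\fhi_0\|_{L^\infty(\Omega)}+1\}$ for small $\tau$. The fixed point satisfies \eqref{balance}, because $u,D^2\fhi\in L^2$. Away from $t=0$, the property $\theta\in L^p$ implies $u\in L^p$ and $u^2-\ell\theta u\in L^{p/2}$. Thus $\theta$ belongs successively to $L^{10/3}$, to $L^{10}$ and to a \textsc{H\"older} space. \textsc{Schauder} estimates complete the proof.
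\end{proof}

\begin{proposition}\label{prop:global}
A smooth solution on $\ov\Omega\times[t_0,T)$ with $\theta>0$ extends smoothly, with $\theta>0$, to all $t\ge t_0$.
\end{proposition}

\begin{proof}
Positivity persists by the maximum principle, so it suffices to extend the solution beyond $T<\infty$. The energy is constant and bounds $\theta$ in $L^1(\Omega)$ and $\fhi$ in $H^1(\Omega)$. Put
\[
\tau=T-t,\qquad\beta=(1+L^2)/2,\qquad\sigma=\beta\tau\theta,\qquad w=\log(1+\sigma).
\]
Since $\theta/(1+\sigma)$ is concave in $\theta$, equation \eqref{eq1} gives
\[
\frac{d}{dt}\int_\Omega\frac{\theta}{1+\sigma}\ge\int_\Omega\frac{\beta\theta^2+u^2-\ell\theta u}{(1+\sigma)^2}\ge\frac12\int_\Omega\frac{\theta^2+u^2}{(1+\sigma)^2}=:\frac{I(t)}{2\tau}.
\]
Therefore $\int_{t_0}^TI\,dt/\tau<\infty$.

Next, let $v=\Delta\fhi-F'(\fhi)$, so that $u^2-\ell\theta u=v^2+\ell\theta v$. Using $w\ge\sigma/(1+\sigma)$, we find
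\[
\tau\frac d{dt}\int_\Omega\frac w\tau\ge\kappa\int_\Omega|\nabla w|^2+\int_\Omega(1-e^{-w})\ell v\ge\frac\kappa2\int_\Omega|\nabla w|^2-C,
\]
where the term with $\Delta\fhi$ was integrated by parts. As $0\le w/\tau\le\beta\theta$, it follows that
\[
\int_{t_0}^{T-\delta}\|\nabla w\|^2_{L^2(\Omega)}\frac{dt}\tau\le C_1(1+|\log\delta|).
\]
Hence the set of times at which $\|\nabla w\|_{L^2(\Omega)}^2\le2C_1$ has infinite measure with respect to $dt/\tau$. It contains a sequence $t_n\to T$ with $I(t_n)\to0$.

We use the planar inequality $\|w\|_{L^m}\le C\sqrt m\,\|w\|_{L^2}^{2/m}\|w\|_{H^1}^{1-2/m}$, $m\ge2$, whose constant does not depend on $m$~\cite{Ogawa}. Since $w^2\le\sigma$, at the times $t_n$ we get
\[
\int_\Omega\sigma^6\le\sum_{m\ge6}\frac{6^m}{m!}\int_\Omega w^m\le C\int_\Omega w^2\le C\tau_n,\qquad\tau_n=T-t_n .
\]
Split each of $f=\theta(t_n)$ and $f=u(t_n)$ as $f=f_1+f_2$, with $f_1=f/(1+\sigma)$ and $f_2=\sigma f_1$. By \textsc{H\"older}'s inequality,
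\[
\tau_n^{1/2}\|f_1\|_{L^2(\Omega)}+\tau_n^{1/3}\|f_2\|_{L^{3/2}(\Omega)}\le CI(t_n)^{1/2}\to0 .
\]
The function $\Delta\fhi(t_n)=u-\ell\theta+F'(\fhi)$ then has a splitting with the same smallness. Let $X(t)=\tau_n^{1/5}\|\theta\|_{L^{5/2}(\Omega\times(t_n,t))}$. The \textsc{Duhamel} formulas from time $t_n$, together with \eqref{lin1} and \eqref{sub}, give
\[
X\le\delta_n+C(\delta_n+X)^2\quad\text{on }[t_n,T),\qquad\delta_n\to0 .
\]
By continuity, $X$ is bounded if $n$ is large. The bootstrap in Proposition~\ref{prop:local} shows that the solution is smooth up to $T$, and so it extends.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2d}}

\textbf{Regularity and uniqueness.}
Let $(\theta,\fhi)$ be a weak solution on $(0,T)$. It is balanced on some $(0,\tau)$. For a.e.\ $t'\in(0,\tau)$, the pair $(\theta,\fhi)(t')$ meets the assumptions of Proposition~\ref{prop:local}, and the solution is balanced on $(t',\tau)$ with these data. By Proposition~\ref{prop:stab} it coincides with the local smooth solution. The latter is thus nonnegative, and positive by the strong maximum principle. We apply Proposition~\ref{prop:global} and let $t'\to0$. This gives a smooth solution $(\tilde\theta,\tilde\fhi)$ on $(0,\infty)$ that agrees with $(\theta,\fhi)$ on $(0,\tau)$. Its energy is $E_0$ by \eqref{balance}, and by Proposition~\ref{prop:stab} it depends only on the data.

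Let $(0,t_1)$ be the largest interval on which the two solutions agree, and suppose that $t_1<T$. Then $(\theta,\fhi)$ is a weak solution on $(t_1,T)$ with data $(\tilde\theta,\tilde\fhi)(t_1)$. Indeed, these data have energy $E_0$, and \eqref{entropy} from time $t_1$ follows by cutting off $\zeta$ in $(t_1-\delta,t_1)$, where the solution is smooth. Propositions~\ref{prop:balanced} and~\ref{prop:stab} extend the agreement beyond $t_1$, a contradiction.

\smallskip
\textbf{Existence.}
The smooth data $P_{1/n}\theta_0>0$, $P_{1/n}\fhi_0$ generate local solutions $(\theta_n,\fhi_n)$. For such data the bootstrap bounds $\partial_t\fhi_n$ up to $t=0$. Hence $\theta_n>0$ by the maximum principle, and the solutions are global. By \textsc{Jensen}'s inequality,
\[
P_{1/n}\log\theta_0\le\log P_{1/n}\theta_0\le P_{1/n}\theta_0,
\]
so the initial entropies converge in $L^1(\Omega)$. Identities \eqref{first} and \eqref{second} then bound the approximations in the spaces of Definition~\ref{def:weak}. By \eqref{stab}, $\theta_n$ and $\partial_t\fhi_n$ converge in $L^1(Q_\tau)$ for some $\tau>0$, and a.e.\ along a subsequence. Lower semicontinuity shows that the limit is a weak solution on $(0,\tau)$. Its smooth continuation is a weak solution on every $(0,T)$.

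\smallskip
\textbf{Continuous dependence.}
For convergent data, Proposition~\ref{prop:stab} and interpolation give convergence of the temperatures in $L^{5/3}(Q_\tau)$. By \eqref{duhamel}, every subsequence has a further subsequence that converges in $L^{3/2}(\Omega)\times W^{2,3/2}(\Omega)$ at a.e.\ time in $(0,\tau)$. Starting from such a time, finitely many applications of Proposition~\ref{prop:local} cover any compact time interval. \qed

\section{Non-uniqueness in three dimensions}\label{sec:3d}

\subsection{Similarity variables}

Let $d=3$ and $x_0=0\in\Omega$. We use the variables
\[
y=x/\sqrt t\in\Omega_s:=\Omega/\sqrt t,\qquad s=\log t,\qquad D=t\partial_t=\partial_s-\tfrac12y\cdot\nabla_y .
\]
Unless stated otherwise, $\nabla$, $\Delta$, integrals and the norms $\|\cdot\|_p$ now refer to $y\in\Omega_s$. A prime on a function of time denotes $d/ds$. Note that
\begin{equation}\label{calc}
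\Big(\int f\Big)'=\int\Big(Df-\frac32f\Big),\qquad D\nabla=\nabla D+\tfrac12\nabla,\qquad\|f\|_6\le C\big(\|\nabla f\|_2+\sqrt t\,\|f\|_2\big).
\end{equation}

A \emph{reference solution} is a smooth solution $(\theta^*,\fhi^*)$ on $\ov\Omega\times(0,t_0]$ such that $t\theta^*$, $\fhi^*$ and $ta$ are bounded, $\inf\theta^*>0$, and
\[
\theta^*\in C([0,t_0];L^1(\Omega)),\qquad\theta^*,\ \fhi^*_t,\ D_x^2\fhi^*\in L^2(Q_{t_0}).
\]
We describe other solutions with the same force by $\vt=t(\theta-\theta^*)$ and $\psi=\fhi-\fhi^*$.

\begin{proposition}\label{prop:cont}
(i) Prescribe $(\vt,\psi)$ at a time $t_n\in(0,t_0)$, smooth, compactly supported, and with $C^2$-norms in $y$ at most $1/4$. The resulting smooth solution depends continuously on these data and exists as long as $|\vt|+|\psi|\le1$. Under this bound,
\begin{equation}\label{interp}
\|\vt\|_\infty+\|\psi\|_\infty\le C(\|\vt\|_2+\|\psi\|_2)^{2/5},
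\end{equation}
with $C$ independent of $t_n$.

(ii) Let $t_n\to0$ and $\vt(t_n)\ge0$. Assume that $|\vt|+|\psi|\le1$ and $\|\vt\|_2+\|\psi\|_2\le Ct^2$ on $[t_n,t_0]$, uniformly in $n$. Then a subsequence converges smoothly on compact subsets of $\ov\Omega\times(0,t_0]$ to an exact solution with the same initial data as $(\theta^*,\fhi^*)$.
\end{proposition}

\begin{proof}
Local existence and continuous dependence follow from the contraction in Proposition~\ref{prop:local}, with $L^{5/2}$ replaced by $L^p$ for a large $p$. Suppose that $t\theta$ and $\fhi$ are bounded, and rescale a cylinder of radius comparable to $\sqrt t$ to unit size. The rescaled domains are uniformly smooth. Local $L^p$ estimates for \eqref{eq2} bound $\fhi_t$ and $D^2\fhi$ in every $L^p$, and \eqref{eq1} then gives the same bounds for the temperature. So the solution continues, and $\nabla\vt$, $\nabla\psi$ are uniformly bounded. Interpolation gives \eqref{interp}, and \textsc{Schauder} estimates give the compactness in (ii).

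Since $\theta_t-\kappa\Delta_x\theta\ge-L^2\theta^2/4$, the temperatures have a uniform positive lower bound. In the limit, $\|\theta-\theta^*\|_{L^2(\Omega)}\le Ct^{7/4}$. The function $\psi$ solves a heat equation with zero initial value and right-hand side bounded by $C(|\vt|+|\psi|)/t\in L^2(Q_{t_0})$. Hence $\theta,\fhi_t,D_x^2\fhi\in L^2(Q_{t_0})$, and $(\theta,\log\theta,\fhi)$ is continuous at $t=0$ in $L^1\times L^1\times H^1$. We integrate \eqref{first} and \eqref{second} from a time $t>0$ and let $t\to0$. This shows that the entropy production is integrable and that equality holds in \eqref{entropy} and \eqref{energy}.
\end{proof}

\subsection{An oscillating profile}

From here to the end of the proof of Theorem~\ref{thm:forced}, $\ell\equiv1$. Let $\varrho(y)=(1+|y|^2)^2$ and $\cH=L^2(\R^3,dy/\varrho)$, with scalar product $\langle\cdot,\cdot\rangle$. Stereographic projection turns $-\varrho\Delta$ into the operator $-4\Delta_{S^3}+3$ on the sphere. Spherical harmonics multiplied by $(1+|y|^2)^{-1/2}$ therefore give an orthonormal basis $(Y_j)_{j\ge0}$ of $\cH$ with
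\[
-\varrho\Delta Y_j=\omega_j^2Y_j,\qquad|\nabla^mY_j|\le C_{j,m}(1+|y|)^{-1-m}.
\]
Each $\omega_j$ has the form $\sqrt{4n^2-1}$ with an integer $n\ge1$. The lowest one, $\omega_0=\sqrt3$, is simple, and $Y_0>0$. Since $0<2n-\sqrt{4n^2-1}<0.27$, all differences of frequencies lie within $0.27$ of an even integer. As $2\omega_0\approx3.46$, we have
\begin{equation}\label{nonres}
\omega_j-\omega_k\ne2\omega_0\ \text{ for all }j,k,\qquad\omega_j+\omega_k=2\omega_0\ \text{ only for }j=k=0 .
\end{equation}

Fix a nonzero $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$. Fix also a smooth $g>0$ with $g(z)=1$ for $z\le1$ and $g(z)=z^{-12}$ for $z\ge2$. For large parameters $\mu$ and $A\ge\mu^2$, set $R=A^2$, $\alpha=\omega_0As$ and
\[
\bT(y,s)=A^2\varrho(y)\,g(|y|/R)\Big(1+\frac\mu A\,\chi(y)\sin2\alpha\Big).
\]
In this subsection and the next, constants without a subscript, including those in $O(\cdot)$, do not depend on $\mu$ and $A$. We have $|\nabla^m\bT|\le C_m(1+|y|)^{-m}\bT$. Both $D\bT/\bT$ and
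\[
K:=(D\bT-\bT-\kappa\Delta\bT)/\bT
\]
are equal to $2\omega_0\mu\chi\cos2\alpha+O(1)$. For $|y|\le2R$ we have $\bT\ge cA^2$, and for $|y|\ge2R$ a direct computation gives $K\ge2$. We can thus define the smooth functions
\[
\bar V=\frac{2K}{1+\sqrt{1+4K/\bT}},\qquad\bar U=\bT+\bar V .
\]
They satisfy $\bar U\bar V=\bT K$. This means that $\bar\theta=\bT/t$ solves \eqref{eq1} in $\R^3$ with $\bar u=\bar U/t$ in place of $\fhi_t$. Furthermore,
\begin{equation}\label{Vbar}
\bar V=2\omega_0\mu\chi\cos2\alpha+O(1),\qquad|\nabla\bar V|\le C\mu\ \text{ in }B_R,\qquad0<\bar U\le C_A(1+|y|)^{-4}.
\end{equation}
For the last bound we used $0\le\bar V\le(\bT K)^{1/2}$ outside $B_{2R}$.

\subsection{Parametric instability}

Up to terms that will be treated as errors, perturbations of this profile solve
\begin{equation}\label{linear}
D\vt=\kappa\Delta\vt+(1+\bar V)\vt+(\bT+2\bar V)\Delta\psi,\qquad D\psi=\Delta\psi+\vt
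\end{equation}
in $\Omega_s$, with \textsc{Neumann} conditions. Let $w=1+\bT$, $\eps_A=1/\sup w$ and
\[
\cE=\int\frac{\vt^2}w+|\nabla\psi|^2+\eps_A\psi^2,\qquad\cD=\int\kappa\frac{|\nabla\vt|^2}w+|\Delta\psi|^2 .
\]
We take $t$ so small that $B_R\subset\Omega_s$ and $t\le\eps_A$. Then $\|\psi\|_6\le C\sqrt\cE$ by \eqref{calc}. Let $\eta=\eta_0(y/R)$, where $\eta_0\in C_c^\infty(B_1)$, $0\le\eta_0\le1$, and $\eta_0=1$ on $B_{1/2}$. We define the amplitudes
\[
Z=A\varrho\eta\vt/\bT,\qquad q_j=\langle Z,Y_j\rangle,\qquad p_j=\omega_j\langle\eta\psi,Y_j\rangle,\qquad b=p_0\sin\alpha+q_0\cos\alpha .
\]

\begin{proposition}\label{prop:inst}
One can fix $\mu$, and then any sufficiently large $A$, so that the following holds with some $\gamma\ge4$. For $m=2,3$ there are quadratic forms $\cQ_m=mb^2-\cE-\mathcal R_m$ with $|\mathcal R_m|\le\cE/10$ such that solutions of \eqref{linear} satisfy
\begin{equation}\label{chetaev}
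\cQ_m'\ge\gamma\cQ_m+\tfrac12(\cE+\cD).
\end{equation}
Here $\mathcal R_m$ is a quadratic form in finitely many $p_j,q_j$, with smooth bounded coefficients depending on $s$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The energy.}
Differentiate $\cE$ by means of \eqref{calc}. The coupling terms add up to
\[
2\int\frac{2\bar V-1}{w}\,\vt\Delta\psi\le\int|\Delta\psi|^2+C\cE,
\]
because $(2\bar V-1)^2\le Cw$. Next, $|\nabla w|\le Cw$, and $2\bar V-Dw/w=2\omega_0\mu\chi\cos2\alpha+O(1)$. On $B_1$ we have $\vt^2/w=(1+O(\mu/A))Z^2/\varrho$. Consequently,
\begin{equation}\label{Eprime}
\cE'+\cD\le2\omega_0\mu\cos2\alpha\,\langle\chi Z,Z\rangle+C\cE .
\end{equation}
We also note that $\|Z\|_\cH^2\le C\cE$ and $\|\chi Z\|_{H^1}^2\le C(\cE+\cD)$.

\textbf{Step 2: The amplitudes.}
We claim that
\begin{equation}\label{modes}
\begin{aligned}
p_j'&=A\omega_jq_j+\omega_j\mu\sin2\alpha\,\langle\chi Z,Y_j\rangle+O_j(\sqrt\cE),\\
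q_j'&=-A\omega_jp_j+O_j(\sqrt\cE).
\end{aligned}
\end{equation}
The first line follows from $D\psi=\Delta\psi+\vt$ and $\eta\vt=(A+\mu\chi\sin2\alpha)Z$. The remaining terms are bounded by $C_j(\|\nabla\psi\|_2+\|\psi\|_6)$. For the second line we write $q_j=A\int\eta Y_j\vt/\bT$ and use
\[
D\frac\vt\bT=\Delta\psi+\frac{2\bar V}\bT\Delta\psi+\kappa\frac{\Delta\vt}\bT+\Big(1+\bar V-\frac{D\bT}\bT\Big)\frac\vt\bT .
\]
The last bracket is $O(1)$. After integration by parts, the last two terms, and those produced by differentiating $\eta Y_j\,dy$, contribute at most
\[
C_jA\int_{B_R}\frac{|\vt|}{(1+|y|)\bT}\le C_j\sqrt\cE .
\]
By \eqref{Vbar}, the second term contributes at most $C_j(\mu/A)\|\nabla\psi\|_2$. The first term gives
\[
A\int\psi\Delta(\eta Y_j)=-A\omega_jp_j+O_j\big(AR^{-1/2}\|\psi\|_6\big),
\]
since $\Delta(\eta Y_j)-\eta\Delta Y_j$ is $O_j(R^{-3})$ and supported in $B_R$. As $R=A^2$, this proves \eqref{modes}.

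\textbf{Step 3: Reduction to finitely many modes.}
Let $\Pi_N$ be the orthogonal projection of $\cH$ onto the span of $Y_0,\dots,Y_N$. By compactness we can choose $N$, and then $N'\ge N$, both depending only on $\mu$, such that
\[
\|f-\Pi_Nf\|_\cH\le\mu^{-1}\|f\|_{H^1}\ \text{ for }f\in H^1_0(B_1),\qquad\sum_{j\le N}\|\chi Y_j-\Pi_{N'}(\chi Y_j)\|_\cH\le\mu^{-1}.
\]
Put $\chi_{jk}=\langle\chi Y_j,Y_k\rangle$. With sums over $j\le N$ and $k\le N'$, we then have
\begin{align*}
\langle\chi Z,Z\rangle&=\sum\chi_{jk}q_jq_k+O\big(\mu^{-1}\sqrt{\cE(\cE+\cD)}\big),\\
\langle\chi Z,Y_0\rangle&=\sum\chi_{0k}q_k+O\big(\mu^{-1}\sqrt\cE\big).
\end{align*}
By \eqref{modes}, $b'=\omega_0\mu\sin\alpha\sin2\alpha\,\langle\chi Z,Y_0\rangle+O(\sqrt\cE)$. Combining this with \eqref{Eprime}, we obtain
\begin{equation}\label{preav}
(mb^2-\cE)'\ge\mathcal P_m+\tfrac12\cD-C\cE,
\end{equation}
where
\[
\mathcal P_m=2m\omega_0\mu\,b\sin\alpha\sin2\alpha\sum\chi_{0k}q_k-2\omega_0\mu\cos2\alpha\sum\chi_{jk}q_jq_k .
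\]

\textbf{Step 4: Averaging.}
Let $\sigma=As$ and $c_j=e^{i\omega_j\sigma}(p_j+iq_j)$ for $j\le N'$. By \eqref{modes}, $|c_j|+|c_j'|\le C_\mu\sqrt\cE$. We have $b=\operatorname{Im}c_0$ and $q_j=\operatorname{Im}(e^{-i\omega_j\sigma}c_j)$. So $\mathcal P_m$ is a real quadratic form in $c=(c_j)$, whose coefficients are finite trigonometric sums in $\sigma$ that do not depend on $A$.

By \eqref{nonres}, only the terms with $j=k=0$ have a nonzero mean in $\sigma$ for fixed $c$. Set $\gamma=\omega_0\mu\chi_{00}/4$. Since $q_0=b\cos\alpha-(\operatorname{Re}c_0)\sin\alpha$, the mean of $\mathcal P_m$ is
\[
\ov{\mathcal P}_m=2m\gamma b^2-2\gamma\big(b^2-(\operatorname{Re}c_0)^2\big)\ge m\gamma b^2 .
\]
Let $\mathcal R_m$ be $A^{-1}$ times the primitive of $\mathcal P_m-\ov{\mathcal P}_m$ in $\sigma$ with mean zero. Then
\[
|\mathcal R_m|+|\mathcal R_m'-\mathcal P_m+\ov{\mathcal P}_m|\le C_\mu A^{-1}\cE\le\cE/10
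\]
for large $A$. Now \eqref{preav} gives
\[
\cQ_m'\ge m\gamma b^2+\tfrac12\cD-C\cE\ge\gamma\cQ_m+\tfrac12\cD+\big(\tfrac9{10}\gamma-C\big)\cE .
\]
The constant $C$ does not depend on $\mu$, and $\chi_{00}>0$. A large $\mu$ therefore yields \eqref{chetaev}.
\end{proof}

We fix $\mu$ and $A$, with $A$ so large that also $\langle\eta^2Y_0,Y_0\rangle\ge9/10$. From now on constants may depend on them. If $\cQ_2\ge0$, then $b^2\ge\frac9{20}\cE$. Hence
\begin{equation}\label{cone}
\cQ_2\ge0\quad\Longrightarrow\quad\cQ_3\ge\cE/4 .
\end{equation}

\subsection{The reference solution and the force}

The time integral of $\bar u$ diverges at $x=0$. We remove this singularity by a change of the profile that is small in $L^p$. For small $r>0$, choose smooth radial cutoffs $\zeta_0,\zeta_\infty$ with values in $[0,1]$. The function $\zeta_0$ is nondecreasing in $|y|$, vanishes on $B_{r/2}$, and equals $1$ outside $B_r$. The function $\zeta_\infty$ equals $1$ on $B_{1/r}$ and vanishes outside $B_{2/r}$. For $y\ne0$ let
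\[
\Phi^\sharp(y,s)=\int_0^\infty(\zeta_\infty\bar U)(e^{\sigma/2}y,s-\sigma)\,d\sigma,
\]
so that $D\Phi^\sharp=\zeta_\infty\bar U$. Outside $B_{r/2}$ we have $0\le\Phi^\sharp\le M:=C\log(1/r)$. The function $\Phi=\zeta_0\Phi^\sharp+(1-\zeta_0)M$ is smooth, periodic in $s$, and compactly supported in $y$. Moreover,
\[
U^*:=D\Phi=\zeta_0\zeta_\infty\bar U+\tfrac12(y\cdot\nabla\zeta_0)(M-\Phi^\sharp)\ge0 .
\]
We have $U^*\le C\log(1/r)$ on $B_r$, $U^*=\bar U$ for $r\le|y|\le1/r$, and $U^*\le\bar U$ for $|y|\ge1/r$. By \eqref{Vbar}, the functions $U^*-\bar U$ and $f:=(U^*-\bar U)(U^*+\bar V)$ therefore have norms at most $\eps_r$ in $L^1\cap L^3(\R^3)$, uniformly in $s$, where $\eps_r\to0$ as $r\to0$.

For small $t$, set $\fhi^*=\fhi_0+\Phi$ and $u^*=\fhi^*_t=U^*/t$. Let $\theta^*$ solve the linear problem
\[
\theta^*_t-\kappa\Delta_x\theta^*+u^*\theta^*=(u^*)^2,\qquad\partial_n\theta^*=0,\qquad\theta^*(0)=\theta_0 .
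\]
It is obtained as the limit of the solutions that take the value $\theta_0$ at positive times tending to zero. If $h(y,s)$ has norm at most $1$ in $L^1\cap L^2$ for all $s$, the heat kernel bounds give
\begin{equation}\label{green}
\|G_\kappa(t^{-2}h)\|_{L^\infty(\Omega)}\le C\int_0^{t/2}t^{-3/2}z^{-1/2}dz+C\int_{t/2}^t(t-z)^{-3/4}z^{-5/4}dz\le\frac Ct,
\end{equation}
as well as $\|G_\kappa(t^{-2}h)\|_{L^1(\Omega)}\le2\sqrt t$. Thus $tG_\kappa(t^{-2}h)$ is bounded in $L^1\cap L^\infty(\Omega_s)$. By comparison,
\[
(1/\theta_0+t/4)^{-1}\le\theta^*\le\theta_0+G_\kappa((u^*)^2).
\]
We now define
\[
a=u^*-\Delta_x\fhi^*+F'(\fhi^*)-\theta^* .
\]
The function $ta$ is bounded in $L^2\cap L^\infty(\Omega_s)$, which is \eqref{force}. The same bounds show that $(\theta^*,\fhi^*)$ is a reference solution with data $(\theta_0,\fhi_0)$.

Finally, $(\partial_t-\kappa\Delta_x+u^*)(\theta^*-\bar\theta)=t^{-2}f$. This difference has initial value $\theta_0$, attained in $L^1(\Omega)$, and a bounded normal derivative on $\partial\Omega$. Since $u^*\ge0$, we get $|\theta^*-\bar\theta|\le C+G_\kappa(t^{-2}|f|)$. With $\Theta^*=t\theta^*$, estimate \eqref{green} and its $L^1$ counterpart give
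\begin{equation}\label{close}
\|\xi\|_3\le C(\eps_r+\sqrt t),\qquad\xi:=|U^*-\bar U|+|\Theta^*-\bT| .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:forced}}

Put $n_1=-t(F'(\fhi)-F'(\fhi^*))$, $V=\Delta\psi+n_1$ and $V^*=U^*-\Theta^*$. The perturbation of a solution of \eqref{eq} satisfies
\[
D\psi=\vt+V,\qquad D\vt=\kappa\Delta\vt+(1+V^*)\vt+(\Theta^*+2V^*)V+V(\vt+V).
\]
This is \eqref{linear} with an error $n_1$ in the equation for $\psi$ and an error $n_2$ in the equation for $\vt$. While $|\vt|+|\psi|\le1$,
\[
|n_1|\le C_rt|\psi|,\qquad|n_2|\le C(\xi+|V|)(|\vt|+|V|)+C|n_1| .
\]
The amplitudes $p_j,q_j$ are integrals of $\psi,\vt$ against bounded functions supported in $B_R$. So the errors change $\cQ_m'$ by at most
\begin{multline*}
C\int\big(|n_2||\vt|+|n_1|(|\psi|+|\Delta\psi|)\big)+C\sqrt\cE\int_{B_R}(|n_1|+|n_2|)\\
\le C\big(\|\xi\|_3+C_rt+\|\vt\|_\infty+\sqrt\cE\big)(\cE+\cD).
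\end{multline*}
Here we used $\|\vt\|_6^2+\|V\|_2^2\le C(\cE+\cD)$, valid for $C_rt\le1$. In view of \eqref{close} and \eqref{interp}, we can choose $r$, then $t_0$, and then $\delta_0>0$ so small that
\begin{equation}\label{growth}
\cQ_m'\ge\gamma\cQ_m\quad(m=2,3)\qquad\text{and}\qquad|\vt|+|\psi|\le\tfrac12
\end{equation}
for the solutions of Proposition~\ref{prop:cont}(i), as long as $t\le t_0$ and $\cE\le\delta_0$.

Take $t_n\to0$ such that $\alpha\in2\pi\mathbb Z$ at $t=t_n$, and start at $t_n$ from
\[
\vt=\delta A\eta Y_0,\qquad\psi=0,\qquad\delta\ge0 .
\]
At this time $b=\delta\langle\eta^2Y_0,Y_0\rangle\ge\frac9{10}\delta$ and $\cE\le\delta^2$, so $\cQ_3\ge\cQ_2\ge\delta^2/2$. Fix a small $\nu\in(0,\delta_0/8)$. By \eqref{cone} and \eqref{growth}, the solution exists and satisfies $\cQ_2\ge0$ and $\cE\le4\nu$ as long as $\cQ_3\le\nu$. During this time $\cQ_3$ is nondecreasing.

Consider the set of $\delta\ge0$ for which $\cQ_3<\nu$ on $[t_n,t_0]$. It is relatively open, contains $0$, and is contained in $[0,\sqrt{2\nu}]$. By continuous dependence, the first $\delta$ outside this set gives a solution with $\cQ_3=\nu$ at $t=t_0$. For this solution, \eqref{growth} yields
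\[
\cE\le4\cQ_3\le4\nu(t/t_0)^\gamma\qquad\text{on }[t_n,t_0].
\]
Since $\gamma\ge4$, Proposition~\ref{prop:cont}(ii) applies. In the limit we obtain an exact solution on $(0,t_0)$, with data $(\theta_0,\fhi_0)$ and force $a$, for which $\cQ_3=\nu$ at $t=t_0$. Different values of $\nu$ give different solutions. \qed

\subsection{Proof of Theorem~\ref{thm:free}}

Here the reference solution is $\theta^*=P_{\kappa t}\theta_0$, $\fhi^*\equiv\fhi_*$. Let $\Theta_0=e^{\kappa\Delta}|y|^{-2}$, computed in $\R^3$. This function is smooth, positive and bounded by $C/(1+|y|^2)$. The difference $\theta^*-B\Theta_0/t$ solves the heat equation with zero initial value and bounded normal derivative. It is therefore bounded, and it vanishes faster than any power of $t$ on compact subsets of $\Omega$.

Let $W=\ell'(\fhi_*)B\Theta_0$ and $\Lambda=\max W$. The operator $\Delta+\frac12y\cdot\nabla$ is self-adjoint and negative in $L^2(\R^3,e^{|y|^2/4}dy)$, and has compact resolvent~\cite{EK}. Let $\gamma\le\Lambda$ be the largest eigenvalue of $\Delta+\frac12y\cdot\nabla+W$, with eigenfunction $Y$. By local elliptic estimates, $Y$ and its derivatives decay faster than any power. Test functions supported near a maximum of $\Theta_0$ show that $\gamma/\Lambda\to1$ as $B\to\infty$. So for large $B$,
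\[
\gamma\ge3,\qquad\gamma_1:=\tfrac75(\gamma-1)>\Lambda+1 .
\]

While $|\vt|+|\psi|\le1$, the phase equation reads
\[
D\psi=\Delta\psi+\big(\ell'(\fhi_*)t\theta^*-tF''(\fhi_*)\big)\psi+O\big(|\psi|(|\psi|+|\vt|)\big).
\]
The coefficient of $\psi$ is at most $\Lambda+1$ for small $t$. Choose $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near the origin. The function
\[
\psi_0=e^{-F''(\fhi_*)t}\,t^\gamma Y(y)\zeta(x)
\]
solves the linear part of this equation up to an error that is smaller in $L^2$ than any power of $t$. For $\nu\in[0,1]$, start at a small time $t_n$ from $\vt=0$, $\psi=\nu\psi_0$. Assume that on some interval $[t_n,t']$
\begin{equation}\label{boot}
|\vt|+|\psi|\le1,\qquad\|\vt\|_2+\|\psi\|_2\le t^{\gamma-1}.
\end{equation}
By \eqref{interp}, the nonlinear term is $O(t^{\gamma_1})$ in $L^2$. Thus
\[
\|\psi-\nu\psi_0\|_2'\le(\Lambda+1)\|\psi-\nu\psi_0\|_2+Ct^{\gamma_1},
\]
and \textsc{Gronwall}'s lemma gives
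\begin{equation}\label{asym}
\|\psi-\nu\psi_0\|_2\le Ct^{\gamma_1},\qquad\|\psi\|_2\le Ct^\gamma .
\end{equation}
Since $|\psi_t-\Delta_x\psi|+|\ell(\fhi)\theta|\le C|\psi|/t$, testing \eqref{eq2} with $\psi_t$ yields, in the original variables,
\[
\int_{t_n}^t\int_\Omega\big(\psi_t^2+\ell(\fhi)^2\theta^2\big)\,dx\,dt\le Ct^{2\gamma+1/2}.
\]
By \eqref{eq1}, the same bound holds for $\|\theta(t)-\theta^*(t)\|_{L^1(\Omega)}$. This means that $\|\vt\|_1\le Ct^{2\gamma}$, and so $\|\vt\|_2\le Ct^\gamma$.

Together with \eqref{interp}, these estimates strictly improve \eqref{boot} for $t\le t_0$, where $t_0>0$ does not depend on $t_n$ or $\nu$. They therefore hold on $[t_n,t_0]$. Letting $t_n\to0$ in Proposition~\ref{prop:cont}(ii), we obtain an exact solution with data $(\theta_0,\fhi_*)$ that satisfies \eqref{asym}. As $\gamma_1>\gamma$, we have $\|t^{-\gamma}\psi-\nu Y\|_2\to0$ for $t\to0$. Different values of $\nu$ thus give different solutions. \qed

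\end{document}
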